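\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\S{\mathcal S}
\def\SW{\mathrm{SW}}
\def\NE{\mathrm{NE}}
\def\inv{\mathrm{inv}}
\def\lis{\mathrm{lis}}
\def\lds{\mathrm{lds}}
\def\pf{\noindent{\it Proof.} }
\def\qed{\hfill\rule{4pt}{7pt}}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf On the scaling limit of random vexillary permutations and related classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Hoffman, Rizzolo and Slivken proved that a random permutation avoiding a monotone pattern is described, at the scale $\sqrt n$, by the eigenvalues of a traceless Hermitian Brownian bridge. To our knowledge, no such limit was known for any other pattern of length at least four. In this paper, we find the limit for every pattern that is Wilf-equivalent to a monotone one by the theorem of Backelin, West and Xin. We also find the limit laws of the inversion number and of the longest increasing subsequence. The proof rests on a bijection that preserves a family of lattice paths and moves almost all of the rearranged entries next to them. As a corollary, a random vexillary permutation follows the middle eigenvalue of a $3\times3$ bridge.

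\noindent{\sc Key words}: pattern avoiding permutation, vexillary permutation, bijection, scaling limit.

\noindent{\sc AMS Mathematical Subject Classifications}: 05A05, 60C05, 60F17.

\section{Introduction}

Let $\S_n$ stand for the permutations of $[n]=\{1,\ldots,n\}$, written as words $\pi=\pi_1\cdots\pi_n$. A permutation {\em contains} a pattern $\tau$ if one of its subsequences has the same relative order as $\tau$, and it {\em avoids} $\tau$ if none has. The avoiders in $\S_n$ form the set $\S_n(\tau)$. Two patterns are {\em Wilf-equivalent} when these sets have equal sizes for every $n$.

Put $I_k=12\cdots k$ and $D_k=k\cdots21$. For $\alpha\in\S_k$, the word $\alpha\oplus\beta$ consists of $\alpha$ followed by $\beta$ with its letters raised by $k$. By the theorem of Backelin, West and Xin \cite{BWX}, the pattern
\begin{equation}\label{tau}
\tau=D_a\oplus I_b\oplus D_c,\qquad a,c\geq1,\quad b\geq0,
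\end{equation}
is Wilf-equivalent to $I_{d+1}$, where $d=a+b+c-1$. We keep this notation throughout and assume that $d\geq2$. For $d=3$ the patterns are $1234$, $1243$, $2134$, $1432$, $3214$ and $2143$. Together with their reverses, they make up the whole Wilf class of $1234$. The permutations avoiding $2143$ are the {\em vexillary} permutations.

Wilf-equivalence does not tell us what a typical avoider looks like. We consider the following statistics. The number of pairs $i<j$ with $\pi_i>\pi_j$ is $\inv(\pi)$. The lengths of the longest increasing and decreasing subsequences are $\lis(\pi)$ and $\lds(\pi)$. The {\em height} of the $i$th entry above the antidiagonal is
$$h_i(\pi)=i+\pi_i-n-1.$$
Its {\em rank} $r_i$ is the largest length of an increasing subsequence with last term $\pi_i$. Entries of equal rank form a decreasing sequence.

For patterns of length three, these statistics are well understood. The positions of the entries were studied by Miner and Pak \cite{MP}, and were related to the Brownian excursion by Hoffman, Rizzolo and Slivken \cite{HRS1}. Janson \cite{J1,J2} found the limit laws of $\inv$, and Deutsch, Hildebrand and Wilf \cite{DHW} found those of $\lis$.

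For longer patterns, the heights are understood in the monotone case. Let $B(t)$, $0\leq t\leq1$, be a $d\times d$ Hermitian matrix. Its diagonal entries are standard Brownian bridges, and its entries above the diagonal have the form $(X+\sqrt{-1}\,Y)/\sqrt2$ with $X$ and $Y$ standard Brownian bridges, all independent. Let $\Lambda_1(t)\leq\cdots\leq\Lambda_d(t)$ be the eigenvalues of $B(t)-\frac1d(\mathrm{tr}\,B(t))\,\mathrm{Id}$. The following theorem is stated in \cite{HRS2} for the decreasing pattern, and we have taken complements.

\begin{theorem}[\cite{HRS2}]\label{hrs}
Let $\pi$ be uniform in $\S_n(I_{d+1})$. Let $H_j$ be the piecewise linear function through $(0,0)$, $(1,0)$ and the points $\big(i/(n+1),\,h_i(\pi)/\sqrt{2dn}\big)$ with $r_i=j$. Then $(H_1,\ldots,H_d)$ converges in distribution to $(\Lambda_1,\ldots,\Lambda_d)$ in the uniform topology.
\end{theorem}

Hohmeier and Slivken \cite{HS} used the bijection of Backelin, West and Xin to show that, for a family of patterns of the form (\ref{tau}), the limiting permuton is the antidiagonal. This means that almost all heights are $o(n)$. See \cite{BFW} for a recent survey of such first order limits. The following problem goes beyond the first order, and as far as we know it had not been solved for any pattern.

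\begin{problem}\label{prob}
For a non-monotone pattern of length at least four, determine the order of magnitude and the limit law of the heights in a uniformly random avoider.
\end{problem}

Our main result solves Problem \ref{prob} for all the patterns (\ref{tau}), and hence for their reverses. For $j\in[d]$ and $s\in[d-1]$, put
$$
\varphi(j)=\min\{\max\{j,a\},\,a+b\},\qquad
w_s=\begin{cases}s/d,& s<a,\\ s(d-s)/d^2,& a\leq s<a+b,\\ (d-s)/d,& s\geq a+b.\end{cases}
$$

\begin{theorem}\label{main}
Let $\sigma$ be uniform in $\S_n(D_a\oplus I_b\oplus D_c)$. As $n\to\infty$, the following hold jointly in distribution.
\begin{itemize}
\item[(1)] In the weak topology of probability measures on $[0,1]\times\mathbb R$,
$$\frac1n\sum_{i=1}^n\delta_{(i/n,\;h_i(\sigma)/\sqrt{2dn})}\ \longrightarrow\ \frac1d\sum_{j=1}^d\int_0^1\delta_{(t,\,\Lambda_{\varphi(j)}(t))}\,dt.$$
\item[(2)] $\displaystyle n^{-3/2}\Big(\binom n2-\inv(\sigma)\Big)\longrightarrow\sqrt{2d}\,\sum_{s=1}^{d-1}w_s\int_0^1(\Lambda_{s+1}-\Lambda_s)\,dt.$
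\item[(3)] $\displaystyle n^{-1/2}\,\lis(\sigma)\longrightarrow\sqrt{2/d}\;\max_{[0,1]}\,(\Lambda_a-\Lambda_1+\Lambda_d-\Lambda_{a+b}).$
\end{itemize}
\end{theorem}

Thus the lowest $a$ curves of Theorem \ref{hrs} collapse onto $\Lambda_a$, and the highest $c$ curves collapse onto $\Lambda_{a+b}$. When $d=2$, the gap $\Lambda_2-\Lambda_1$ is $\sqrt2$ times a Brownian excursion, and the limits agree with those in \cite{DHW,HRS1,J1,J2}. The Wilf classes of $1342$ and $1324$ are not covered.

The bijection in our proof resembles that of Ge, Yan and Zhang \cite{GYZ}. They showed that the bijections of West \cite{W} and of Backelin, West and Xin can be made to carry a set-valued statistic, namely the descent set. They sort the entries by rank, freeze some ranks, rearrange the others, and pass through an intermediate class. Our bijection has a similar form, with a family of lattice paths in place of the descent set.

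We draw the $i$th entry of $\pi$ in the square of column $i$ and row $\pi_i$, counting rows upward. For a lattice point $v=(x,y)\in\{0,\ldots,n\}^2$, let
$$\SW_\pi(v)=\{(i,\pi_i): i\leq x,\ \pi_i\leq y\},\qquad \NE_\pi(v)=\{(i,\pi_i): i>x,\ \pi_i>y\}.$$
A {\em path} runs from $(0,n)$ to $(n,0)$ by unit east and south steps. It has one step in each column and one in each row, and every square lies below it or above it.

For a nonempty pattern $\rho$, let $U_\rho(\pi)$ be the set of points $v$ such that $\SW_\pi(v)$ contains $\rho$. The {\em $\rho$-border} of $\pi$ is the path which, from a point $v=(x,y)$, goes east if $x<n$ and $v\notin U_\rho(\pi)$, and goes south otherwise. For $\pi\in\S_n(I_{d+1})$, we write $P_j$ for its $I_j$-border and $y_j(i)$ for the ordinate of the step of $P_j$ in column $i$. The {\em shape} of a set of entries is its Robinson--Schensted shape. Its first part equals $\lis$ and its number of parts equals $\lds$.

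Theorem \ref{main} will be derived from Theorem \ref{hrs} and the next two theorems.

\begin{theorem}\label{bij}
There is a bijection $\Phi:\S_n(I_{d+1})\to\S_n(\tau)$ with the following properties, where $\sigma=\Phi(\pi)$.
\begin{itemize}
\item[(1)] For $a\leq j\leq a+b$, the path $P_j$ is the $(D_a\oplus I_{j-a})$-border of $\sigma$.
\item[(2)] The entries of $\pi$ with ranks $a+1,\ldots,a+b$ stay in place. Those of smaller rank are replaced by entries below $P_a$ that use the same rows and columns. Those of larger rank are replaced by entries above $P_{a+b}$ that use the same rows and columns.
\item[(3)] For $v$ on $P_a$, the shapes of $\SW_\sigma(v)$ and $\SW_\pi(v)$ are transposes of each other. For $v$ on $P_{a+b}$, so are the shapes of $\NE_\sigma(v)$ and $\NE_\pi(v)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{near}
Let $\pi$ be uniform in $\S_n(I_{d+1})$, with ranks $r_1,\ldots,r_n$, and let $\sigma=\Phi(\pi)$. With probability $1-O(n^{-2})$, all but $O(n^{5/6}\log n)$ of the columns $i$ satisfy
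\begin{equation}\label{close}
|\sigma_i-y_{\varphi(r_i)}(i)|\leq n^{1/3}.
\end{equation}
The implied constants depend only on $d$.
\end{theorem}

The choice $(a,b,c)=(2,0,2)$ in Theorem \ref{main} gives the following.

\begin{corollary}
Let $\sigma$ be a uniformly random vexillary permutation of length $n$, and take $d=3$. The empirical measure of the points $(i/n,\,h_i(\sigma)/\sqrt{6n})$ converges in distribution to $\int_0^1\delta_{(t,\Lambda_2(t))}\,dt$. Jointly with this,
$$\frac{\binom n2-\inv(\sigma)}{n^{3/2}}\to\sqrt{\tfrac23}\int_0^1(\Lambda_3-\Lambda_1)\,dt,\qquad
\frac{\lis(\sigma)}{\sqrt n}\to\sqrt{\tfrac23}\,\max_{[0,1]}(\Lambda_3-\Lambda_1).$$
\end{corollary}

\section{Proof of Theorem \ref{bij}}

We first recall Fomin's growth diagrams. A {\em placement} below a path $P$ is a set $T$ of squares below $P$, no two of them in the same row or column. The {\em label} of a lattice point $v$ on or below $P$ is the shape of the part of $T$ southwest of $v$. The next lemma is standard; see \cite[Sections 2 and 4]{K}.

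\begin{lemma}\label{growth}
\begin{itemize}
\item[(1)] Along a unit edge directed east, the label gains one box if $T$ has a square in that column below the edge. Along a unit edge directed south, it loses one box if $T$ has a square in that row to the left of the edge. In all other cases it is unchanged.
\item[(2)] Reading the labels along $P$ is a bijection from placements to sequences of partitions that begin and end with $\emptyset$, gain at most one box at each east step, and lose at most one box at each south step.
\item[(3)] Suppose that a square below $P$ has the label $\xi$ at its southwest corner, $\zeta$ at its northeast corner, and $\eta,\eta'$ at the other two corners. Then, for all $i\geq1$,
\begin{equation}\label{rule}
\xi_i=\min(\eta_i,\eta'_i)+\max(\eta_{i+1},\eta'_{i+1})-\zeta_{i+1}.
\end{equation}
\end{itemize}
\end{lemma}

The {\em conjugate} of $T$ is the placement whose labels along $P$ are the transposes of those of $T$. Conjugation is an involution, and it keeps the sets of occupied rows and columns. It is Krattenthaler's form \cite{K} of the Backelin--West--Xin correspondence.

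A half turn of the picture gives the same notions for placements above $P$. Shapes are not changed by a half turn. Observe that for $v$ on $P$, the set $\SW_\pi(v)$ lies below $P$ and the set $\NE_\pi(v)$ lies above $P$.

\begin{lemma}\label{border}
Let $P$ be the $\rho$-border of $\pi$, and let $U=U_\rho(\pi)$.
\begin{itemize}
\item[(1)] An entry is below $P$ if and only if the entries southwest of it avoid $\rho$.
\item[(2)] The permutation $\pi$ contains $\rho\oplus\rho'$ if and only if $\NE_\pi(v)$ contains $\rho'$ for some $v\in P\cap U$.
\item[(3)] If $P\cap U_{\rho'}(\pi')=P\cap U$, then $P$ is the $\rho'$-border of $\pi'$.
\end{itemize}
\end{lemma}

\pf The set $U$ is closed under moving north or east. Hence the step of $P$ in column $i$ has ordinate $\max\{y:(i-1,y)\notin U\}$. So $(i,\pi_i)$ is below $P$ exactly when $(i-1,\pi_i)\notin U$, which is (1).

Let $(x,y)$ be a minimal point of $U$. The step in column $x$ has ordinate at least $y$. If $x<n$, the step in column $x+1$ has ordinate $y-1$. Thus $P$ passes through $(x,y)$. Now $\pi$ contains $\rho\oplus\rho'$ if and only if $\NE_\pi(v)$ contains $\rho'$ for some $v\in U$, and such a $v$ can be taken minimal. This proves (2).

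For (3), the two borders make the same choice at each step. \qed

By part (1), an entry of $\pi$ lies below $P_j$ exactly when its rank is at most $j$. Also, $P_j$ lies weakly below $P_{j+1}$.

\subsection{The map $f$ from $\S_n(I_{d+1})$ to $\S_n(D_a\oplus I_{b+c})$}

Given $\pi\in\S_n$, let $P$ be its $I_a$-border. Replace the entries below $P$ by their conjugate, leave the other entries alone, and call the result $f(\pi)$.

For $v$ on $P$ we have $\lds(\SW_{f(\pi)}(v))=\lis(\SW_\pi(v))$. By Lemma \ref{border}(3), the path $P$ is the $D_a$-border of $f(\pi)$. The same argument applies with $I_a$ and $D_a$ exchanged. Hence $f$ is a bijection of $\S_n$, and its inverse conjugates the entries below the $D_a$-border.

The sets $\NE(v)$ with $v$ on $P$ are unchanged. By Lemma \ref{border}(2), $\pi$ avoids $I_a\oplus I_{b+c}$ if and only if $f(\pi)$ avoids $D_a\oplus I_{b+c}$.

We claim that
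\begin{equation}\label{same}
\mbox{for $j\geq a$, the $(D_a\oplus I_{j-a})$-border of $f(\pi)$ is the $I_j$-border of $\pi$.}
\end{equation}
The case $j=a$ was just shown. Let $j>a$. By Lemma \ref{border}(1), the set $\SW_\pi(v)$ contains $I_j$ if and only if it contains an increasing sequence of $j-a$ entries above $P$. Likewise, $\SW_{f(\pi)}(v)$ contains $D_a\oplus I_{j-a}$ if and only if it contains such a sequence. The entries above $P$ are the same in both permutations, so the claim follows.

\subsection{The map $g$ from $\S_n(D_a\oplus I_{b+c})$ to $\S_n(\tau)$}

Put $\beta=D_a\oplus I_b$. Given $\pi'\in\S_n$, let $Q$ be its $\beta$-border. Replace the entries above $Q$ by their conjugate, and call the result $g(\pi')$.

The sets $\SW(v)$ with $v$ on or below $Q$ are unchanged. So $Q$ is also the $\beta$-border of $g(\pi')$, and $g$ is an involution of $\S_n$. For $v$ on $Q$, the map $g$ exchanges $\lis(\NE(v))$ and $\lds(\NE(v))$. By Lemma \ref{border}(2), $\pi'$ avoids $\beta\oplus I_c$ if and only if $g(\pi')$ avoids $\beta\oplus D_c=\tau$.

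\noindent{\bf The proof of Theorem \ref{bij}.} Let $\Phi=g\circ f$, which is a bijection from $\S_n(I_{d+1})$ to $\S_n(\tau)$. By (\ref{same}), the path used by $g$ is $Q=P_{a+b}$. Therefore $\Phi$ conjugates the entries of $\pi$ below $P_a$, conjugates those above $P_{a+b}$, and fixes the rest. This gives (2) and (3). For $a\leq j\leq a+b$, the path $P_j$ lies weakly below $Q$, so $g$ does not change $\SW(v)$ for $v$ on $P_j$. Part (1) now follows from (\ref{same}) and Lemma \ref{border}(3). \qed

\begin{example}
Let $\tau=2143$ and $\pi=13254\in\S_5(1234)$. The path $P_2$ has the steps $EESSSESEES$. The entries $1,3,2$ lie below it, and their nonempty labels along $P_2$, without repetitions, are $(1),(2),(1),(2),(1)$. The conjugate has the labels $(1),(1,1),(1),(1,1),(1)$, so $f(\pi)=32154$. The map $g$ then turns $54$ into $45$. Hence $\Phi(\pi)=32145$.
\end{example}

\section{Proof of Theorem \ref{near}}

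We first show that the labels change slowly along the borders of a typical $\pi$. We then show that slowly changing labels force almost all entries to lie near the path.

\subsection{Regular permutations}

Let $\pi\in\S_n(I_{d+1})$. Denote by $\lambda(v)$ and $\mu(v)$ the transposes of the shapes of $\SW_\pi(v)$ and $\NE_\pi(v)$. Write $\ell$ for the number of parts of a partition. Since $\pi$ avoids $I_{d+1}$, every lattice point satisfies
\begin{equation}\label{len}
\ell(\lambda(v))+\ell(\mu(v))\leq d.
\end{equation}
We call $\pi$ {\em regular} if it has the following two properties.
\begin{itemize}
\item[(R1)] For each $j\in[d]$ and each interval $K$ of rows or of columns, the number of entries of rank $j$ in $K$ differs from $|K|/d$ by at most $\sqrt{|K|}\log n$.
\item[(R2)] For each $m\in[d]$, let $v_0,\ldots,v_{2n}$ be the points of $P_m$ in order. Then $|\lambda_i(v_s)-\lambda_i(v_t)|$ and $|\mu_i(v_s)-\mu_i(v_t)|$ are at most $\sqrt{|s-t|}\log n+1$ for all $i,s,t$.
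\end{itemize}

\begin{lemma}\label{reg}
A uniform $\pi\in\S_n(I_{d+1})$ is regular with probability $1-O(n^{-2})$.
\end{lemma}

\pf By Regev's theorem \cite{R}, $|\S_n(I_{d+1})|$ is asymptotic to a positive constant times $d^{2n}n^{-(d^2-1)/2}$. Suppose that $\pi$ is encoded injectively by a word in $[d]^{2n}$. Then the probability that this word lies in a given set is at most $n^{O(1)}$ times the same probability for a uniform word.

We shall apply this together with Azuma's inequality. If a martingale has increments bounded by $1$, then it moves by more than $\sqrt k\log n$ in $k$ given steps with probability at most $2e^{-(\log n)^2/2}$. This bound is still $O(n^{-2})$ after multiplication by any fixed power of $n$. In particular, we may sum it over all intervals.

For (R1), record the rank of the entry in each column, and then the rank of the entry in each row. This word determines $\pi$, since the entries of each rank decrease. (This encoding is also the one used in \cite{HRS2}.) In a uniform word, the centered number of occurrences of a letter is a martingale, and (R1) follows.

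For (R2), fix $m$ and follow $P_m$. Each step changes exactly one of $\lambda$ and $\mu$ by one box. An east step enlarges $\lambda$ or reduces $\mu$, and a south step reduces $\lambda$ or enlarges $\mu$.

East steps start at points with $\ell(\lambda)<m$. Hence $\ell(\lambda)\leq m$ and $\lambda_m\in\{0,1\}$ along the whole path. A south step that enlarges $\mu$ has abscissa less than $n$. So it starts at a point with $\ell(\lambda)=m$, and it does not change $\lambda$. By (\ref{len}), it ends with $\ell(\mu)\leq d-m$. Hence $\ell(\mu)\leq d-m$ along the whole path.

As in Stembridge's rational tableaux \cite{St}, we may therefore merge the two partitions into one vector
$$\nu=(\lambda_1,\ldots,\lambda_m,-\mu_{d-m},\ldots,-\mu_1)\in\mathbb Z^d.$$
An east step adds $1$ to one coordinate of $\nu$, and a south step subtracts $1$ from one coordinate. Record the indices of these coordinates as a word $\omega\in[d]^{2n}$.

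The walk is recovered from $\omega$ by the following rule. Start at $\nu=0$. At step $k$, add $1$ to the coordinate $\omega_k$ if $\nu_m\leq0$ and fewer than $n$ additions have been made. Otherwise subtract $1$ from that coordinate. So $\omega$ determines $P_m$ and both sequences of labels. By Lemma \ref{growth}(2), it determines $\pi$.

The rule can be applied to any word, and the sign at each step depends only on the earlier letters. For a uniform word, each difference $\nu_i-\nu_m$ is therefore a martingale with increments bounded by $1$. For the word of a permutation we have $\nu_m\in\{0,1\}$ throughout. This gives (R2). \qed

Put $\gamma=d^2(\log n)^2+1$. By (R1), in a regular permutation every interval of at least $\gamma$ rows or columns contains entries of all ranks. Note also that $y_j(i)+1$ is the value of the last entry of rank $j$ to the left of column $i$, and that $y_j(i)=n$ if there is no such entry. It follows that
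\begin{equation}\label{own}
0\leq y_{r_i}(i)-\pi_i\leq\gamma .
\end{equation}

\subsection{Entries far from the path}

Number the steps of a path from $1$ to $2n$. For a square below the path, the step in its column comes before the step in its row.

\begin{lemma}\label{chord}
Let $T$ be a placement below a path $v_0,\ldots,v_{2n}$, and suppose that the label $\lambda^{(k)}$ at $v_k$ has at most $d$ parts for all $k$. Let $s<t$, and suppose that $|\lambda^{(k)}_i-\lambda^{(s)}_i|\leq M$ for all $i$ and all $s\leq k\leq t$. Then at most $d(d+1)M$ squares of $T$ have their column step among $1,\ldots,s$ and their row step among $s+1,\ldots,t$.
\end{lemma}

\pf Write $v_k=(x_k,y_k)$ and $u=(x_s,y_t)$. The squares in question are those southwest of $v_s$ but not southwest of $u$. Their number is $|\lambda^{(s)}|$ minus the size of the label at $u$.

Define a partition $\kappa$ with at most $d$ parts by
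$$\kappa_i-\kappa_{i+1}=\min_{s\leq k\leq t}\big(\lambda^{(k)}_i-\lambda^{(k)}_{i+1}\big).$$
Consider the lattice points of the rectangle $[x_s,x_t]\times[y_t,y_s]$ that lie on or below the path. We claim that at each of them, subtracting $\kappa$ from the label, part by part, leaves a partition.

The points on the path are $v_s,\ldots,v_t$, and for them the claim holds by the choice of $\kappa$. Any other point is the southwest corner of a square that lies in the rectangle and below the path. By induction on decreasing $x+y$, we may assume the claim for the other three corners of this square.

Equation (\ref{rule}) remains true when $\kappa$ is subtracted from all four labels. After the subtraction, $\eta$, $\eta'$ and $\zeta$ are partitions, and $\zeta$ arises from each of $\eta$ and $\eta'$ by adding at most one box. Hence
$$\max(\eta_{i+1},\eta'_{i+1})\leq\zeta_{i+1}\leq\min(\eta_i,\eta'_i).$$
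By (\ref{rule}), we get $\eta_{i+1}\leq\xi_i\leq\eta_i$ for all $i$. So $\xi$ is a partition, and the claim is proved.

In particular, the label at $u$ has size at least $|\kappa|$. The number of squares in question is therefore at most
$$|\lambda^{(s)}|-|\kappa|=\sum_{i=1}^d i\Big(\big(\lambda^{(s)}_i-\lambda^{(s)}_{i+1}\big)-(\kappa_i-\kappa_{i+1})\Big)\leq\sum_{i=1}^d2iM=d(d+1)M.$$
This completes the proof. \qed

\begin{remark}
The bound on the number of parts is essential. Below $P_a$, the labels of $\pi$ have few columns, and Lemma \ref{chord} gives nothing. After conjugation they have few rows. This is why the lowest $a$ curves merge under $\Phi$.
\end{remark}

\noindent{\bf The proof of Theorem \ref{near}.} By Lemma \ref{reg}, we may assume that $\pi$ is regular and that $n$ is large. If $a<r_i\leq a+b$, then $\sigma_i=\pi_i$, and (\ref{close}) follows from (\ref{own}).

The columns with $r_i\leq a$ hold the entries of $\sigma$ below $P_a$. By Theorem \ref{bij}(3), the labels of this placement along $P_a$ are the partitions $\lambda(v)$. Put $L=\lfloor n^{1/3}\rfloor$, and cut the steps of $P_a$ into $\lceil2n/L\rceil$ blocks of at most $L$ consecutive steps.

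Suppose that such a column violates (\ref{close}). Then the row step of its entry comes more than $L$ steps after the column step. So if the row step lies in the block $s+1,\ldots,t$, the column step is among $1,\ldots,s$. By (R2) and Lemma \ref{chord}, each block accounts for at most $d(d+1)(\sqrt L\log n+1)$ such entries. Their total number is $O(nL^{-1/2}\log n)=O(n^{5/6}\log n)$.

For the columns with $r_i>a+b$, turn the picture by a half turn and apply the same argument to $P_{a+b}$ and $\mu$. \qed

\section{Proof of Theorem \ref{main}}

By Theorem \ref{hrs} and Skorokhod's representation theorem, we can realize uniform permutations $\pi\in\S_n(I_{d+1})$, one for each $n$, on a probability space on which $H_j\to\Lambda_j$ uniformly, almost surely. By the Borel--Cantelli lemma, almost surely $\pi$ is regular and satisfies the conclusion of Theorem \ref{near} for all large $n$.

We also use the standard fact that, almost surely, $\Lambda_1(t)<\cdots<\Lambda_d(t)$ for all $0<t<1$. For Hermitian Brownian motion this is in \cite[Section 4.3]{AGZ}, and it passes to the bridge by absolute continuity on the intervals $[0,1-\varepsilon]$.

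Fix an outcome with all these properties. The permutation $\sigma=\Phi(\pi)$ is uniform in $\S_n(\tau)$, so it suffices to prove the three limits for this outcome. From now on the arguments are deterministic, and implied constants may depend on the outcome.

Put $q=\sqrt{2dn}$. For a lattice point $v=(x,y)$, put $h(v)=x+y-n$. Every permutation satisfies
\begin{equation}\label{diff}
h(v)=|\SW(v)|-|\NE(v)|.
\end{equation}
We write $z^+=\max(z,0)$.

\begin{lemma}\label{est}
The following hold, with errors that are uniform in $i$ and $v$.
\begin{itemize}
\item[(1)] $h_i(\pi)=q\Lambda_{r_i}(i/n)+o(\sqrt n)$.
\item[(2)] If $v=(x,y)$ lies on $P_m$ and $t=x/n$, then $h(v)=q\Lambda_m(t)+o(\sqrt n)$.
\item[(3)] For such $v$, the numbers of entries of rank $j$ in $\SW_\pi(v)$ and in $\NE_\pi(v)$ are, respectively,
$$\frac qd\big(\Lambda_m(t)-\Lambda_j(t)\big)^++o(\sqrt n)\quad\mbox{and}\quad\frac qd\big(\Lambda_j(t)-\Lambda_m(t)\big)^++o(\sqrt n).$$
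\item[(4)] For continuous $F$, we have $\frac1n\sum_{i:\,r_i=j}F(i/n)\to\frac1d\int_0^1F(t)\,dt$.
\end{itemize}
\end{lemma}

\pf Part (1) restates the convergence of $H_j$, and part (4) follows from (R1). Parts (2) and (3) are trivial for $x=0$, so let $x\geq1$.

If the last entry of rank $m$ to the left of column $x$ is in column $i$, then $x-i\leq\gamma$ and $h(x,y_m(x))=h_i(\pi)+x-i$. If there is no such entry, then $h(x,y_m(x))=x\leq\gamma$. This proves (2) for $v=(x,y_m(x))$. The rows passed by a vertical run of $P_m$ contain at most one entry of rank $m$. So the run has length $O(\gamma)$, and (2) holds for every point of $P_m$.

For (3), let $e(v)$ be the number of entries of rank $j$ in $\SW_\pi(v)$ minus the number in $\NE_\pi(v)$. These entries decrease, so at least one of the two numbers is zero. Moreover, $e(v)$ is the number of entries of rank $j$ in the columns $1,\ldots,x$ minus the number in the rows $y+1,\ldots,n$.

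At the point $v'=(x,y_j(x))$ we have $e(v')\in\{0,1\}$. By (2), the points $v$ and $v'$ are $O(\sqrt n)$ rows apart. Hence (R1) gives
$$e(v)=\frac{h(v)-h(v')}d+O(n^{1/4}\log n),$$
and (3) follows from (2). \qed

\begin{lemma}\label{lds}
Uniformly for $v=(x,y)$ on $P_m$, with $t=x/n$,
\begin{align*}
\lds(\SW_\pi(v))&=\frac qd\big(\Lambda_m(t)-\Lambda_1(t)\big)+o(\sqrt n),\\
\lds(\NE_\pi(v))&=\frac qd\big(\Lambda_d(t)-\Lambda_m(t)\big)+o(\sqrt n).
\end{align*}
\end{lemma}

\pf We prove the first formula. The second is obtained in the same way, with rank $d$ in place of rank $1$. The entries of rank $1$ give the lower bound, by Lemma \ref{est}(3).

For the upper bound, by compactness it is enough to treat a sequence of points $v$ along which $x/n$ tends to some $t_0$. If $t_0$ is $0$ or $1$, then $|\SW_\pi(v)|=o(\sqrt n)$ by Lemma \ref{est}(3). So let $0<t_0<1$.

An entry $(i,\pi_i)$ of $\SW_\pi(v)$ satisfies
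$$(x-i)+(y-\pi_i)=h(v)-h_i(\pi)-1,$$
and both terms on the left are nonnegative. The right side is $O(\sqrt n)$, so $i/n\to t_0$ uniformly over these entries. Hence
$$h_i(\pi)=q\Lambda_{r_i}(t_0)+o(\sqrt n).$$
This has two consequences. First, $\SW_\pi(v)$ lies in a square of side $W=q(\Lambda_m(t_0)-\Lambda_1(t_0))+o(\sqrt n)$. Second, there is an $\varepsilon>0$ such that, for large $n$, any two of its entries with different ranks satisfy $|i-i'|+|\pi_i-\pi_{i'}|\geq\varepsilon\sqrt n$.

Along a decreasing sequence in $\SW_\pi(v)$, the distances $|i-i'|+|\pi_i-\pi_{i'}|$ between consecutive terms add up to at most $2W$. So the rank changes only $O(1)$ times. The runs of constant rank occupy disjoint intervals of columns, of total length at most $W+1$. By (R1), the sequence has at most $W/d+O(n^{1/4}\log n)$ terms. \qed

\noindent{\bf The proof of Theorem \ref{main}(1).} By Theorem \ref{near} and Lemma \ref{est}(2), there is a set of $o(n)$ columns outside which, uniformly,
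$$h_i(\sigma)/q=\Lambda_{\varphi(r_i)}(i/n)+o(1).$$
For any bounded continuous function $\psi$, Lemma \ref{est}(4) then gives
$$\frac1n\sum_{i=1}^n\psi\big(i/n,\,h_i(\sigma)/q\big)\longrightarrow\frac1d\sum_{j=1}^d\int_0^1\psi\big(t,\Lambda_{\varphi(j)}(t)\big)\,dt,$$
as required. \qed

\noindent{\bf The proof of Theorem \ref{main}(2).} Let $v=(x,y)$ lie on $P_m$, where $a\leq m\leq a+b$. We first show that
\begin{equation}\label{count}
|\SW_\sigma(v)|=|\SW_\pi(v)|.
\end{equation}
No square above $P_{a+b}$ is southwest of $v$, and no square below $P_a$ is northeast of $v$. By the latter fact, the number of entries below $P_a$ and southwest of $v$ equals the number of entries below $P_a$ in the columns $1,\ldots,x$ minus the number in the rows $y+1,\ldots,n$. This is preserved by $\Phi$, and the entries between $P_a$ and $P_{a+b}$ are fixed. So (\ref{count}) holds.

For each column $i$, put $u_i=(i,y_{\varphi(r_i)}(i))$. By (\ref{diff}), (\ref{count}) and Lemma \ref{est}, both $|\SW_\sigma(u_i)|$ and $|\NE_\sigma(u_i)|$ are $O(\sqrt n)$.

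Let $p_i$ and $p'_i$ be the numbers of entries of $\sigma$ strictly southwest and strictly northeast of $(i,\sigma_i)$. Then $\binom n2-\inv(\sigma)=\sum_ip_i$ and $p_i=p'_i+h_i(\sigma)$. We have two cases.
\begin{itemize}
\item[Case 1.] $r_i\leq a+b$. The entry $(i,\sigma_i)$ lies below $P_{\varphi(r_i)}$. So $0\leq p_i\leq|\SW_\sigma(u_i)|$, and if (\ref{close}) holds, then $p_i=|\SW_\sigma(u_i)|+O(n^{1/3})$.
\item[Case 2.] $r_i>a+b$. The entry lies above $P_{a+b}$. So $0\leq p'_i\leq|\NE_\sigma(u_i)|$, and if (\ref{close}) holds, then $p'_i=|\NE_\sigma(u_i)|+O(n^{1/3})$.
\end{itemize}
In both cases the error is $O(\sqrt n)$ for the $o(n)$ exceptional columns. Using (\ref{diff}) and (\ref{count}), we obtain
$$\binom n2-\inv(\sigma)=\sum_{i=1}^n|\SW_\pi(u_i)|+\sum_{i:\,r_i>a+b}\big(h_i(\sigma)-h(u_i)\big)+o(n^{3/2}).$$
The entries above $P_{a+b}$ use the same rows and columns in $\sigma$ as in $\pi$. Therefore $h_i(\sigma)$ may be replaced by $h_i(\pi)$ in the last sum. By Lemma \ref{est}, the right side divided by $nq$ tends to
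$$\int_0^1\Big(\frac1{d^2}\sum_{m=1}^d\ \sum_{j<\varphi(m)}(\Lambda_{\varphi(m)}-\Lambda_j)+\frac1d\sum_{j>a+b}(\Lambda_j-\Lambda_{a+b})\Big)\,dt.$$
Expand the integrand in terms of the gaps $\Lambda_{s+1}-\Lambda_s$. In the double sum, this gap occurs $s$ times for each $m$ with $\varphi(m)>s$. The number of such $m$ is $d$ if $s<a$, is $d-s$ if $a\leq s<a+b$, and is $0$ otherwise. In the second sum, the gap occurs $d-s$ times if $s\geq a+b$, and does not occur otherwise. Its coefficient is thus $w_s$. \qed

\noindent{\bf The proof of Theorem \ref{main}(3).} Call a pair of points $(v,v')$ {\em admissible} if $v$ is on $P_a$, $v'$ is on $P_{a+b}$, and $v'$ is weakly northeast of $v$. Let $N$ be the maximum of
$$\lis(\SW_\sigma(v))+\lis(\NE_\sigma(v'))$$
over all admissible pairs. Clearly $\lis(\sigma)\geq N$.

An increasing sequence in $\sigma$ consists of some entries below $P_a$, then some fixed entries, and then some entries above $P_{a+b}$. The fixed entries in it have distinct ranks in $\pi$, so there are at most $b$ of them.

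Let $u$ be the northeast corner of the last square of the first group, or $(0,0)$ if that group is empty. Let $u'$ be the southwest corner of the first square of the third group, or $(n,n)$ if that group is empty. A walk from $u$ to $u'$ by north and east steps meets $P_a$ at a point $v$, and then meets $P_{a+b}$ at a point $v'$, possibly equal to $v$. This pair is admissible. The first group lies in $\SW_\sigma(v)$ and the third lies in $\NE_\sigma(v')$. Hence $\lis(\sigma)\leq N+b$.

In an admissible pair, the abscissas $x$ and $x'$ satisfy $0\leq x'-x\leq h(v')-h(v)=O(\sqrt n)$. By Theorem \ref{bij}(3) and Lemma \ref{lds}, we have, uniformly,
\begin{align*}
\lis(\SW_\sigma(v))+\lis(\NE_\sigma(v'))&=\lds(\SW_\pi(v))+\lds(\NE_\pi(v'))\\
&=\frac qd\,(\Lambda_a-\Lambda_1+\Lambda_d-\Lambda_{a+b})(x/n)+o(\sqrt n).
\end{align*}
Every point of $P_a$ belongs to an admissible pair, so $x$ takes all the values $0,\ldots,n$. Since $q/d=\sqrt{2n/d}$, the result follows. This completes the proof of Theorem \ref{main}. \qed

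\end{document}
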